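\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Popular Corners by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an abelian group of order $N$ and let $A \subset G \times G$ have density $\alpha$. How many corners $(x,y),(x+d,y),(x,y+d)$ must $A$ contain for the best choice of $d \neq 0$? Mandache bounded the answer from above by the value of an extremal problem for three independent random variables and, for $G=\F_2^n$, from below by its convex minorant. In particular, $(\alpha^4-\e)N^2$ corners can be guaranteed in these groups for large $n$, while $(\alpha^3-\e)N^2$ cannot.

We give a short proof of these results. Earlier proofs of the lower bound build partitions by alternating between graph regularity and arithmetic regularity. Here the partitions are read off from three independent random samples of a fixed size. No graph regularity lemma is needed, and the only iteration is one energy increment over subspaces.
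\end{abstract}

\section{Introduction}

Szemer\'edi's theorem \cite{szemeredi} finds arithmetic progressions in every dense set of integers. For progressions of length $k=3$ or $4$ much more is true: a subset of $\{1,\dots,N\}$ of density $\alpha$ contains at least $(\alpha^k-o(1))N$ of them with a single non-zero common difference. This was conjectured by Bergelson, Host and Kra \cite{bhk}, and proved by Green \cite{green} for $k=3$ and by Green and Tao \cite{greentao} for $k=4$.

In two dimensions, the Corners Theorem of Ajtai and Szemer\'edi \cite{as} finds a corner $(x,y),(x+d,y),(x,y+d)$ with $d\neq 0$ in every dense set. Comparison with a random set suggests that some $d$ should give a density of corners of about $\alpha^3$. Chu \cite{chu} showed that the ergodic version of this guess is false, and that it becomes true with $\alpha^4$ in place of $\alpha^3$. Mandache \cite{mandache} then treated finite groups, and it is his results that we reprove.

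Let $G$ be an abelian group of order $N$. For $A\subset G\times G$ and $d \in G$, put
\[ S_d=\{(x,y): (x,y),(x+d,y),(x,y+d)\in A\}. \]
The threshold density of a family of finite abelian groups is
\[ M(\alpha)=\liminf_{|G|\to\infty}\ \min_{|A|\ge\alpha N^2}\ \max_{d\neq0}\ \frac{|S_d|}{N^2}, \]
where $G$ runs through the family. Next, let $X,Y,Z$ be independent random variables with finitely many values. For a non-negative function $f=f(X,Y,Z)$, put
\[ T(f)=\E\big(\E(f|X,Y)\,\E(f|Y,Z)\,\E(f|Z,X)\big). \]
Let $m(\alpha)$ be the infimum of $T(f)$ over all such $X,Y,Z$ and all $f$ with $0\le f\le1$ and $\E f=\alpha$. (In \cite{mandache}, $f$ is piecewise constant on $[0,1]^3$. This is the same definition, with a value of probability $\theta$ represented by an interval of length $\theta$.)

Mandache's results are as follows.

\begin{theorem}\label{upper}
The inequality $M(\alpha)\le m(\alpha)$ holds for every family of finite abelian groups of unbounded order.
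\end{theorem}

\begin{theorem}\label{lower}
Fix a prime $p$ and consider the family $G=\F_p^n$. If $m':[0,1]\to[0,1]$ is convex and $m'\le m$, then $M(\alpha)\ge m'(\alpha)$ for all $\alpha \in [0,1]$.
\end{theorem}

\begin{theorem}\label{numbers}
Let $c=\log(26/27)/\log(3/4)=0.131\dots$. Then $\alpha^4\le m(\alpha)\le\frac{27}{26}\alpha^{3+c}$ for all $\alpha \in [0,1]$.
\end{theorem}

Fox, Sah, Sawhney, Stoner and Zhao \cite{fsssz} have since shown that $m(\alpha)=\alpha^{4-o(1)}$ as $\alpha\to0$, and Berger \cite{berger} has extended Theorem~\ref{lower} to all compact abelian groups. We neither use nor reprove these later results.

The difficulty lies in Theorem~\ref{lower}, and our contribution is a simpler proof of it. The proofs in \cite{mandache} and \cite{berger} construct partitions that are regular in the sense of graph theory and also have Fourier uniform cells. Securing either property can spoil the other, so one regularity iteration has to be run inside another.

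We do not refine partitions at all. We view $A$ as a $0$--$1$ matrix in three ways, and sort the rows of each matrix by their entries in $t$ random columns, where $t$ is fixed at the outset. A variance bound shows that these partitions preserve the number of corners, whatever $A$ is. Their cells need not be Fourier uniform. However, the three samples are independent, so it is enough that no \emph{fixed} frequency be large on average over the sample. That is a condition on one explicit function of $A$, and it can be arranged by passing to cosets of a subspace. The argument also gives an explicit bound on $n$.

Several ingredients are borrowed. Partitions generated by random vertices were used for regularity by Ishigami \cite{ishigami}; see also Tao \cite{tao}. The variance bound is the usual one for estimating a matrix product by sampling \cite{dkm}, and it does the job of the weak regularity lemma of Frieze and Kannan \cite{fk}. The increment over subspaces follows the pattern of Green's \cite{green}. From Mandache we take the symmetric formulation below, and the idea of forming a function $f$ from cell densities, bounding it by Fourier analysis and truncating it. What we add is the use of three independent samples in cyclic order, together with an energy that is averaged over the sample.

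Section~\ref{construction} proves Theorem~\ref{upper}, Section~\ref{sampling} proves Theorem~\ref{lower}, and Section~\ref{bounds} proves Theorem~\ref{numbers}. The short arguments in Sections~\ref{construction} and~\ref{bounds} are known, and are included to make the account complete.

Throughout, we identify $G\times G$ with the plane $P=\{(x,y,z)\in G^3:x+y+z=0\}$. Each triple $(x,y,z)\in G^3$ then determines a corner
\[ (x+d,y,z),\quad (x,y+d,z),\quad (x,y,z+d) \]
of size $d=-x-y-z$, and $|S_d|$ counts the triples with this $d$ whose corner lies in $A$. We write $\alpha(A)=|A|/N^2$.

We need one fact about $m$, which allows $f$ to exceed $1$.

\begin{lemma}\label{truncate}
If $f=f(X,Y,Z)\ge0$ and $\E f=\alpha\le1$, then $T(f)\ge m(\alpha)-3\,\E(f-1)_+$.
\end{lemma}
\begin{proof}
Let $g=\min(f,1)$. Some convex combination $h$ of $g$ and $1$ has mean $\alpha$, and then $\E(h-g)=\E(f-1)_+$. Whenever $0\le a_i\le b_i\le1$ we have $b_1b_2b_3-a_1a_2a_3\le\sum_i(b_i-a_i)$. Hence
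\[ m(\alpha)\le T(h)\le T(g)+3\,\E(h-g)\le T(f)+3\,\E(f-1)_+ . \qedhere \]
\end{proof}

\section{Construction}\label{construction}

We use Mandache's random set. As noted in \cite{fsssz}, its concentration follows from McDiarmid's inequality \cite{mcdiarmid}: if a function of independent variables moves by at most $\lambda_i$ when the $i$th variable is changed, then it differs from its mean by $\e$ or more with probability at most $2\exp(-2\e^2/\sum_i\lambda_i^2)$.

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix $\e>0$ and a function $f(X,Y,Z)$ with values in $[0,1]$ and mean $\alpha$. Take copies $X_a,Y_a,Z_a$ of $X,Y,Z$ for each $a\in G$ and a uniform $R_q\in[0,1]$ for each $q\in P$, all independent. Put $q=(x,y,z)$ in $A$ if $R_q<f(X_x,Y_y,Z_z)$. Then $\alpha(A)$ has mean $\alpha$. For $d\neq0$, each corner of size $d$ lies in $A$ with probability
\[ \E\big(f(X_{x+d},Y_y,Z_z)f(X_x,Y_{y+d},Z_z)f(X_x,Y_y,Z_{z+d})\big)=T(f), \]
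so $|S_d|/N^2$ has mean $T(f)$.

Each $R_q$ affects one point, each of the other $3N$ variables affects at most $N$ points, and a point lies in at most three corners of a given size. So for $\alpha(A)$ and for each $|S_d|/N^2$ we may take $\sum_i\lambda_i^2\le36/N$. With probability at least $1-2N\exp(-\e^2N/18)$, which is positive for large $N$, all $N$ of these quantities are within $\e$ of their means. Adding at most $2\e N^2$ points now gives a set of density at least $\alpha$ with $|S_d|\le(T(f)+7\e)N^2$ for all $d\neq0$. Let $\e\to0$ and take the infimum over $f$.
\end{proof}

\section{Sampling}\label{sampling}

In this section $G$ is a finite vector space over $\F_p$ and $t$ is a positive integer. For a character $\xi$ of $G$ we put $\hat g(\xi)=\E_x g(x)\overline{\xi(x)}$. The trivial character is written $1$, and subsets of $G$ are identified with their indicator functions.

A set $A\subset P$ gives three $0$--$1$ matrices,
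\begin{gather*}
F_1(x,y)=1_A(x,y,-x-y),\qquad F_2(y,z)=1_A(-y-z,y,z),\\
F_3(z,x)=1_A(x,-x-z,z).
\end{gather*}
Write $\tau(H_1,H_2,H_3)=\E_{x,y,z}H_1(x,y)H_2(y,z)H_3(z,x)$. The density of corners of all sizes in $A$ is then
\[ \Lambda(A):=\E_{d\in G}|S_d|/N^2=\tau(F_1,F_2,F_3). \]

The \emph{sampled partition} of a matrix $F:G^2\to\{0,1\}$ is the following random partition of $G$. Choose $y_1,\dots,y_t\in G$ uniformly and independently, and put $x$ and $x'$ in the same cell if $F(x,y_s)=F(x',y_s)$ for every $s$. There are at most $2^t$ cells. We write $\E_\omega$ for expectation over samples.

Let $\kappa(x,h,y)$ be $1$ if $F_1(x,y)=F_1(x+h,y)$, and $0$ otherwise. For uniform $x$, the probability that $x$ and $x+h$ share a cell in the sampled partition of $F_1$ is
\[ \rho(h):=\E_x\big(\E_y\,\kappa(x,h,y)\big)^t=\E_\omega\sum_B\E_x B(x)B(x+h), \]
where $B$ runs over the cells. Taking Fourier transforms gives
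\begin{equation}\label{positive}
\hat\rho(\xi)=\E_\omega\sum_B|\hat B(\xi)|^2\ge0 .
\end{equation}
Our only measure of irregularity is
\[ \eta(A):=\max_{\xi\neq1}\hat\rho(\xi), \]
taken to be $0$ if $G$ is trivial. For example, let $F_1(x,y)$ indicate that $x\cdot y=0$ in $\F_2^n$. The cells are affine subspaces, so they are far from Fourier uniform, and yet $\eta(A)=(1-2^{-t})/N$.

Given a subspace $W$ and a point $q\in P$, put $A_q=(A-q)\cap W^3$. This is a subset of the plane belonging to the group $W$, and $\alpha(A_q)$, $\Lambda(A_q)$ and $\eta(A_q)$ are computed in that group. Since translation by $q$ preserves the size of a corner, averaging over $q \in P$ gives
\begin{equation}\label{average}
\E_q\,\alpha(A_q)=\alpha(A),\qquad \E_q\,\Lambda(A_q)=\E_{d\in W}|S_d|/N^2 .
\end{equation}

\subsection{Refinement}

\begin{lemma}\label{refine}
For every $\delta>0$ and $A\subset P$ there is a subspace $W$, of codimension bounded in terms of $p$ and $\delta$, such that $\E_q\,\eta(A_q)\le\delta$.
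\end{lemma}
\begin{proof}
Let $W$ have codimension $r$. For $q=(a,b,-a-b)$, the function $\rho$ belonging to $A_q$ is
\[ \rho_q(h)=\E_{x\in a+W}\big(\E_{y\in b+W}\,\kappa(x,h,y)\big)^t\qquad(h\in W). \]
It depends only on the pair of cosets $(a+W,b+W)$. Define the energy
\[ \Phi(W)=\E_q\,\hat\rho_q(1)=\E_{x,b\in G}\,\E_{h\in W}\big(\E_{y\in b+W}\,\kappa(x,h,y)\big)^t\in[0,1]. \]

Suppose that $\E_q\,\eta(A_q)>\delta$. For each of the $p^{2r}$ pairs of cosets, choose a non-trivial character of $W$ at which $\hat\rho_q$ equals $\eta(A_q)$. Let $W'$ be the intersection of their kernels, which has codimension at most $r+p^{2r}$ in $G$. Every coset of $W$ is a union of cosets of $W'$, so convexity of $u\mapsto u^t$ on $[0,1]$ gives
\[ \Phi(W')\ge\E_{x,b\in G}\,\E_{h\in W'}\big(\E_{y\in b+W}\,\kappa(x,h,y)\big)^t=\E_q\,\E_{h\in W'}\,\rho_q(h). \]
By Fourier inversion, $\E_{h\in W'}\,\rho_q(h)$ is the sum of $\hat\rho_q(\xi)$ over the characters $\xi$ of $W$ that are trivial on $W'$. All terms are non-negative by \eqref{positive}. Keeping only the trivial character and the chosen one, we obtain
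\[ \Phi(W')\ge\Phi(W)+\E_q\,\eta(A_q)>\Phi(W)+\delta . \]
Starting from $W=G$, this step can be taken at most $1/\delta$ times.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{count}
Every $A\subset P$ satisfies
\[ \Lambda(A)\ge m(\alpha(A))-\frac3{\sqrt t}-3\sqrt{8^t\eta(A)} . \]
\end{lemma}

To prove this, form the sampled partitions $\mathcal B,\mathcal C,\mathcal D$ of $F_1,F_2,F_3$ from three independent samples. With the samples fixed, let $(x,y,z)$ be uniform in $G^3$, and let $X\in\mathcal B$, $Y\in\mathcal C$, $Z\in\mathcal D$ be the cells containing $x,y,z$ respectively. Then $X,Y,Z$ are independent, and
\[ f:=\E(N1_A\,|\,X,Y,Z) \]
is non-negative with mean $\alpha(A)$. Apply Lemma~\ref{truncate} to $f$ and average over the samples. Lemma~\ref{count} then follows from the next two claims.

\begin{claim}
$\E_\omega|\Lambda(A)-T(f)|\le3/\sqrt t$.
\end{claim}
\begin{proof}
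Let $\Pi_1,\Pi_2,\Pi_3$ be the operators that average the first variable of a function on $G^2$ over the cells of $\mathcal B,\mathcal C,\mathcal D$. Fix any $H_2,H_3:G^2\to[0,1]$. With $y_1,\dots,y_t$ the sample defining $\mathcal B$, put
\[ K(x,z)=\E_y F_1(x,y)H_2(y,z),\qquad K'(x,z)=\frac1t\sum_{s=1}^tF_1(x,y_s)H_2(y_s,z). \]
Each $K'(x,z)$ is an average of $t$ independent variables in $[0,1]$ with mean $K(x,z)$. Thus $\E_\omega\|K-K'\|_2^2\le1/t$, where the norm is taken with respect to the uniform probability measure on $G^2$. Now $K'$ depends on $x$ only through its cell, and $\Pi_1K$ is the closest such function to $K$. So $\|K-\Pi_1K\|_2\le\|K-K'\|_2$, and Cauchy--Schwarz gives
\begin{equation}\label{step}
\E_\omega\big|\tau(F_1-\Pi_1F_1,H_2,H_3)\big|=\E_\omega\big|\E_{x,z}(K-\Pi_1K)(x,z)H_3(z,x)\big|\le\frac1{\sqrt t}.
\end{equation}

In $\tau(F_1,F_2,F_3)$, replace $F_i$ by $\Pi_iF_i$ for $i=1,2,3$ in turn. At step $i$ the other two arguments take values in $[0,1]$ and do not depend on the $i$th sample. As $\tau$ is invariant under cyclic shifts, we may condition on the other two samples and apply \eqref{step} with the indices shifted. Hence
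\[ \E_\omega\big|\Lambda(A)-\tau(\Pi_1F_1,\Pi_2F_2,\Pi_3F_3)\big|\le3/\sqrt t . \]

It remains to see that $\tau(\Pi_1F_1,\Pi_2F_2,\Pi_3F_3)=T(f)$. Given $X,Y,Z$, the factors $\Pi_1F_1(x,y)$, $\Pi_2F_2(y,z)$ and $\Pi_3F_3(z,x)$ depend only on $y$, $z$ and $x$ respectively, so they are conditionally independent. The first has conditional mean $\E(F_1|X,Y)$, and this equals $\E(f|X,Y)$ because $F_1(x,y)=\E_z\,N1_A(x,y,z)$. Likewise the other two have conditional means $\E(f|Y,Z)$ and $\E(f|Z,X)$.
\end{proof}

\begin{claim}
$\E_\omega\,\E(f-1)_+\le\sqrt{8^t\eta(A)}$.
\end{claim}
\begin{proof}
Since $A\subset P$, we have
\[ \E(f-1)_+\le\sum_{B,C,D}\left|\frac{|P\cap(B\times C\times D)|}{N^2}-\frac{|B||C||D|}{N^3}\right|, \]
where $B,C,D$ run over $\mathcal B,\mathcal C,\mathcal D$. The first fraction equals $\sum_\xi\hat B(\xi)\hat C(\xi)\hat D(\xi)$, and the second is the term $\xi=1$ of that sum. Therefore
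\begin{equation}\label{fourier}
\E(f-1)_+\le\sum_{\xi\neq1}\Big(\sum_B|\hat B(\xi)|\Big)\Big(\sum_C|\hat C(\xi)|\Big)\Big(\sum_D|\hat D(\xi)|\Big).
\end{equation}
Put $u_1(\xi)=\E_\omega\sum_B|\hat B(\xi)|^2$, and define $u_2,u_3$ in the same way from $\mathcal C,\mathcal D$. Parseval's identity gives $\sum_\xi u_i(\xi)=1$, and \eqref{positive} gives $u_1(\xi)\le\eta(A)$ for $\xi\neq1$. The three brackets in \eqref{fourier} come from independent samples, and by Cauchy--Schwarz the $i$th has expectation at most $\sqrt{2^tu_i(\xi)}$. So, with one more use of Cauchy--Schwarz,
\[ \E_\omega\,\E(f-1)_+\le\sqrt{8^t\eta(A)}\sum_\xi\sqrt{u_2(\xi)u_3(\xi)}\le\sqrt{8^t\eta(A)} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $0<\e<1$ and $\alpha(A)\ge\alpha$. Set $t=\lceil36/\e^2\rceil$, and take $W$ from Lemma~\ref{refine} with $\delta=1/(t8^t)$. Apply Lemma~\ref{count} to each $A_q$, in the group $W$. Using \eqref{average}, the bound $m\ge m'$ and Jensen's inequality, we get
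\[ \E_{d\in W}\frac{|S_d|}{N^2}\ge\E_q\,m'(\alpha(A_q))-\frac3{\sqrt t}-3\sqrt{8^t\,\E_q\,\eta(A_q)}\ge m'(\alpha(A))-\e . \]
The function $m'$ is convex and non-negative, and $m'(0)\le m(0)=0$. It is therefore non-decreasing, so $m'(\alpha(A))\ge m'(\alpha)$. The term $d=0$ contributes at most $1/|W|$ to the left side. This is less than $\e$ once $n$ is large in terms of $p$ and $\e$, because $W$ has bounded codimension. Some $d\neq0$ then has $|S_d|>(m'(\alpha)-2\e)N^2$.
\end{proof}

\section{Bounds}\label{bounds}

We now prove Theorem~\ref{numbers}.

\subsection{Upper bound}

The example is Mandache's, and the use of products goes back to Chu \cite{chu}. Let $X,Y,Z$ be independent fair bits, and let $g$ be $0$ when all three agree and $1$ otherwise. Then $\E g=3/4$. The conditional mean of $g$ given two of the bits is $1/2$ if they agree and $1$ if not, so
\[ T(g)=\frac14\cdot\frac18+\frac34\cdot\frac12=\frac{13}{32}=\Big(\frac34\Big)^{3+c}. \]
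The case $\alpha=0$ is trivial. Otherwise write $\alpha=\beta(3/4)^k$ with $k\ge0$ an integer and $3/4<\beta\le1$. Let $f=\beta\prod_{i=1}^k g(X_i,Y_i,Z_i)$, a function of three independent strings of $k$ fair bits. Then $\E f=\alpha$ and
\[ T(f)=\beta^3T(g)^k=\beta^{-c}\alpha^{3+c}\le\frac{27}{26}\alpha^{3+c}. \]

\subsection{Lower bound}

Here we repeat the argument of \cite[Lemma 1.6]{chu}. Let $0\le f\le1$, and let $f_1,f_2,f_3$ be the three conditional expectations in $T(f)$. Almost surely $f$ vanishes wherever $f_i$ does, and with the convention $0/0=0$ we have $\E(f/f_i)=\mathbb P(f_i>0)\le1$. The four functions $ff_1f_2f_3$, $f/f_1$, $f/f_2$ and $f/f_3$ have product $f^4$. By H\"older's inequality,
\[ (\E f)^4\le\E(ff_1f_2f_3)\prod_{i=1}^3\E(f/f_i)\le T(f). \]
Thus $m(\alpha)\ge\alpha^4$, which completes the proof of Theorem~\ref{numbers}.

\subsection{Conclusion}

Theorems~\ref{upper} and~\ref{numbers} give $M(\alpha)\le\frac{27}{26}\alpha^{3+c}$ for every family of groups, and this is below $\alpha^3$ when $0<\alpha<3/4$. Taking $m'(\alpha)=\alpha^4$ in Theorem~\ref{lower} gives $M(\alpha)\ge\alpha^4$ for the groups $\F_p^n$.

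The proof of Theorem~\ref{lower} is also quantitative. The codimension of $W$ is bounded by the result of applying $r\mapsto r+p^{2r}$ to $0$ a total of $t8^t$ times. So a difference $d\neq0$ with $|S_d|>(m'(\alpha)-2\e)N^2$ exists as soon as $n$ exceeds a tower of $p$'s of height $\exp(O(\e^{-2}))$.

\end{document}
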